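\documentclass[a4paper,UKenglish,cleveref]{lipics-v2021}

\title{A Short Proof of the Memory Bounds for Almost-sure Energy-MeanPayoff in MDPs}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof of the Memory Bounds for Energy-MeanPayoff}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Random walks and Markov chains}
\keywords{Markov decision processes, energy, mean payoff, strategy complexity}

\usepackage{amsmath,amssymb,bm}
\newtheorem{fact}{Fact}
\renewcommand{\vec}[1]{\bm{#1}}
\newcommand{\mdp}{\mathcal{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\obj}{\mathtt{O}}
\newcommand{\Gain}{\mathtt{Gain}}
\newcommand{\Bailout}{\mathtt{Bailout}}
\newcommand{\score}{\operatorname{sc}}
\newcommand{\inflow}{\operatorname{in}}
\newcommand{\outflow}{\operatorname{out}}
\newcommand{\eps}{\varepsilon}
\nolinenumbers

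\begin{document}
\maketitle

\begin{abstract}
The Energy-MeanPayoff objective asks the controller of a finite Markov decision
process to keep one reward sum non-negative and to make all the others grow at a
positive rate. Dantam and Mayr (ICALP 2024) proved that, whenever this can be
achieved almost surely, a deterministic strategy with exponentially many memory
modes achieves it. They also proved a corresponding lower bound for randomized
strategies.

We give a short, self-contained proof of their theorem. A winning strategy can be
interrupted after a fixed number of steps and started afresh, which already yields
finite memory. One system of linear inequalities and Doob's inequality bring the
number of steps down to an exponential, and backward induction removes the
randomization.

For the lower bound, an MDP with two states is enough.
\end{abstract}

\section{Introduction}\label{sec:intro}

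\subparagraph{Background.}
In a Markov decision process (MDP), a controller and chance together build an
infinite path through a graph whose transitions carry rewards \cite{Puterman}.
An \emph{Energy} objective treats the accumulated reward as a resource that must
not run out. A \emph{MeanPayoff} objective constrains the long-run average reward.
The \emph{Energy-MeanPayoff} objective imposes the first condition on one reward
dimension and asks for a strictly positive mean payoff in each of the others.
We are interested in how much memory the controller needs to satisfy it with
probability one. The obvious thing to remember is the energy level, but that is
unbounded.

\subparagraph{Related work.}
Chatterjee and Doyen \cite{CD11} studied MDPs in which Energy or MeanPayoff is
combined with a Parity condition. Mayr, Schewe, Totzke and Wojtczak \cite{MSTW17}
showed that almost-sure \emph{Energy-Parity} can require infinite memory. Their
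strategies alternate between a \emph{Gain} mode, which pursues the long-run goal,
and a \emph{Bailout} mode, which restores energy. Br\'azdil, Ku\v{c}era and
Novotn\'y \cite{BKN16} use a similar alternation, analysed with martingales, to
optimize the \emph{expected} mean payoff under an energy constraint. Strategies
that operate in periods of fixed length are used to combine worst-case and
expected mean payoff in \cite{BFRR14}; see \cite{CR15} for the multidimensional
problem. For recent work on the memory needed for combined objectives, see
\cite{Dantam26,DM26}.

The theorem on \emph{Energy-MeanPayoff} that we reprove is due to Dantam and Mayr
\cite{DM24}, and theirs is the only earlier proof we know. It adds a winning sink
to the MDP and obtains memoryless Gain and Bailout strategies from
\cite{BBCFK14,BKN16}. It then estimates hitting times in Markov chains with a
truncated counter, to show that Bailouts are rare enough. The exponential bound
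needs a second argument, which distinguishes two types of end components and
treats the transient part separately.

\subparagraph{Our contribution.}
We prove the whole theorem of \cite{DM24} by reducing it to a finite-horizon
problem. The proof uses no end components, stationary distributions or hitting
times, and no earlier result on Energy or MeanPayoff objectives. Beyond elementary
probability, it needs only the two textbook facts stated in \cref{sec:prelim}.

Several ingredients are known. The Gain/Bailout alternation and its names come
from \cite{MSTW17,DM24}. Winning strategies are also cut into bounded phases in
\cite{DM24}, there in order to show that two auxiliary objectives can be won.
Shifting rewards by a potential is standard in mean-payoff and energy games
\cite{GKK88,BCDGR11}, and so are flow equations in multi-objective MDPs
\cite{EKVY08}. The simplification comes from two observations.
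\begin{enumerate}
\item Finite memory and determinism both follow from one finite-horizon
  condition, which every winning strategy meets for a long enough horizon
  (\cref{lem:restart}).
\item The horizon can be shortened by replacing the expected transition counts of
  that strategy with a small solution of the same linear constraints
  (\cref{lem:blocks}).
\end{enumerate}
We also give a different example for the lower bound, with two states instead of
five. We make no attempt to optimize the polynomial in the exponent of the upper
bound.

\section{Preliminaries}\label{sec:prelim}

\subparagraph{MDPs and strategies.}
An MDP $\mdp=(S,S_\Box,S_\bigcirc,E,P,\vec r)$ consists of a finite directed graph
$(S,E)$ without dead ends, a partition of $S$ into controlled states $S_\Box$ and
random states $S_\bigcirc$, a rational distribution $P(q)$ on the successors of
each random state $q$, and rewards $\vec r\colon E\to\{-R,\dots,R\}^d$, where
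$R\ge1$ and $d\ge2$. Transitions of probability zero are discarded. We put
$n=|S|$ and $\N=\{0,1,\dots\}$.

A \emph{strategy} chooses a distribution over successors whenever the path so far
ends in a controlled state. A strategy with $m$ \emph{memory modes} bases this
choice only on the current state and mode. After each transition it updates the
mode, based on that transition and the old mode. Both the choice and the update
may be randomized, and the strategy is \emph{deterministic} if neither is.
We say that something \emph{can} happen if it has positive probability.

\subparagraph{Objectives.}
Let $\vec Y(t)$ be the sum of the rewards of the first $t$ transitions of a run.
With initial energy $k\in\N$, the \emph{energy} at time $t$ is $k+Y_1(t)$.
The Energy-MeanPayoff objective $\obj(k)$ is the event
\[
  k+Y_1(t)\ge0\ \text{ for all }t
  \qquad\text{and}\qquad
  \liminf_{t\to\infty}Y_i(t)/t>0\ \text{ for }i=2,\dots,d .
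\]
A strategy \emph{wins} $\obj(k)$ from $s$ if this event has probability one when
the run starts in $s$. The \emph{score} of a vector $\vec y$ is
$\score(\vec y)=\min_{2\le i\le d}y_i$.

\subparagraph{Size of an instance.}
All numbers are written in binary, and $|\mdp|$ and $|P|$ are the resulting bit
sizes. In upper bounds, \emph{exponential} means at most $2^{|\mdp|^{O(1)}}$, as
in \cite{DM24}. Products of exponential quantities are exponential, and so are
their $n$-th and $d$-th powers.

\subparagraph{Two standard facts.}

\begin{fact}[{\cite[Theorem 10.1]{Schrijver}}]\label{fact:lp}
A solvable system of linear inequalities with rational coefficients has a rational
solution whose bit size is polynomial in that of the system.
\end{fact}

\begin{fact}[{\cite[Chapters 12 and 14]{Williams}}]\label{fact:mart}
Let $\xi_1,\xi_2,\dots$ be real random variables with $|\xi_j|\le D$, adapted to a
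filtration $(\mathcal F_j)$, and let
$Z_j=\sum_{l\le j}(\xi_l-\Ex[\xi_l\mid\mathcal F_{l-1}])$.
Then $Z_j/j\to0$ almost surely (the strong law for martingales), and
$\Ex\max_{j\le K}|Z_j|\le2\,(\Ex Z_K^2)^{1/2}\le 2D\sqrt K$ for every $K$
(Doob's inequality).
\end{fact}

\section{The Main Result}\label{sec:result}

\begin{theorem}[Dantam and Mayr \cite{DM24}]\label{thm:main}
Let $\mdp$ be an MDP with $d$-dimensional rewards, $s$ a state and $k\in\N$.
\begin{enumerate}
\item If some strategy wins $\obj(k)$ from $s$, then a finite-memory strategy does.
\item The latter can be taken deterministic, with exponentially many memory modes.
\item There is a family of MDPs with $|S|=5$, $d=2$ and $R=1$ in which $\obj(0)$
  can be won from a given state, but only with $2^{\Omega(|P|)}$ memory modes, even
  if randomization is allowed.
\end{enumerate}
\end{theorem}

\Cref{sec:finite,sec:exp,sec:lower} treat the three items in turn. The idea for the
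upper bound is as follows. If energy is measured relative to the least amount
needed to win, then every state is winning with energy $0$. We may then interrupt
a winning strategy at any time and begin again, forgetting the past. This preserves
the mean-payoff condition if the expected score of each round is positive, which is
the case for long rounds.

To make the rounds short, we first require the energy condition only in
expectation. That leaves a linear problem, which has a small solution. We then play
this solution $K$ times and insert Bailouts when energy is low. The payoff grows
linearly in $K$, whereas the random fluctuations, and hence the number of Bailouts,
grow only like $\sqrt K$.

\section{Proof of Item 1}\label{sec:finite}

Call an MDP \emph{normal} if $\obj(0)$ can be won from every state.

\begin{lemma}\label{lem:normal}
It suffices to prove Items 1 and 2 for normal MDPs and $k=0$.
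\end{lemma}
\begin{proof}
Let $w(s)$ be the least $k$ such that $\obj(k)$ can be won from $s$, or $\infty$ if
there is none. For finite $w(s)$, let $\sigma_s$ win $\obj(w(s))$ from $s$. Then
\begin{equation}\label{eq:invariant}
\text{if $\sigma_s$, with initial energy $w(s)$, can reach $q$ with energy $u$,
then $u\ge w(q)$.}
\end{equation}
Indeed, mean payoffs do not depend on finite prefixes, so the continuation of
$\sigma_s$ wins $\obj(u)$ from $q$. In particular, the states with $w=\infty$ are
never visited, and we delete them. The remaining random states keep all their
successors, and the remaining controlled states keep at least one.

Replace the first reward of each transition by
\[
  \hat r_1(q,q')=r_1(q,q')+w(q)-w(q').
\]
Along a path from $s$ to $q$, the new rewards add up to $w(s)+Y_1(t)-w(q)$. By
\eqref{eq:invariant}, $\sigma_s$ wins $\obj(0)$ in the new MDP, which is therefore
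normal. Conversely, since $w(q)\ge0$, a strategy that wins $\obj(0)$ from $s$ in
the new MDP wins $\obj(k)$ in $\mdp$ for every $k\ge w(s)$.

It remains to bound the new rewards. Let $h=w(s)\ge1$, and suppose that $w$ takes
no value in $[h-R,h-1]$. Start in $s$ with energy $h-1$, follow $\sigma_s$ until
the first visit to a state $q$ with $w(q)<h$, and then switch to $\sigma_q$. Before
this visit the energy is at least $h-1\ge0$, by \eqref{eq:invariant}. On arrival it
is at least $h-1-R\ge w(q)$. So this strategy wins $\obj(h-1)$, a contradiction.
Thus every positive value of $w$ exceeds a smaller value by at most $R$. Hence
$w\le(n-1)R$ and $|\hat r_1|\le nR$, and the new MDP has polynomial size.
\end{proof}

Until the end of \cref{sec:exp}, $\mdp$ is normal, the initial energy is $0$, and
$\sigma_s$ wins $\obj(0)$ from $s$.

\begin{definition}\label{def:plan}
A \emph{plan} is a strategy, with arbitrary memory and randomization, that may also
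decide to stop in any state. If it does not stop in a random state, the successor
is drawn from $P$ as usual. An \emph{$N$-plan} makes at most $N$ moves, and
$\vec Y$ denotes its total reward. It is \emph{safe} if $Y_1(t)$ cannot become
negative, and \emph{good} if it is safe and $\Ex\score(\vec Y)>0$.
\end{definition}

The minimum in the score is taken inside the expectation. This turns the $d-1$
mean-payoff conditions into a single quantity, which can be maximized without
randomization.

\begin{lemma}\label{lem:restart}
If every state has a good $N$-plan, then a deterministic strategy with at most
$N(2NR+1)^d$ memory modes wins $\obj(0)$ from every state.
\end{lemma}
\begin{proof}
Consider positions $(t,q,\vec y)$, where $t\le N$ is the number of moves made, $q$
is the current state, and $\vec y\in\{-tR,\dots,tR\}^d$ is the reward so far. Put
$V(t,q,\vec y)=-\infty$ if $y_1<0$. Otherwise let $V(t,q,\vec y)$ be the value of
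the best of the following options.
\begin{itemize}
\item Stop, with value $\score(\vec y)$.
\item If $t<N$, move. The value is the maximum (for controlled $q$) or the
  $P(q)$-average (for random $q$) of $V(t+1,q',\vec y+\vec r(q,q'))$ over the
  successors $q'$.
\end{itemize}
By backward induction on $t$, no safe continuation from a position has expected
final score above $V$. If $y_1\ge0$, then always taking a fixed best option is safe
and attains $V$. The hypothesis therefore gives
$\gamma=\min_sV(0,s,\vec0)>0$. In particular, this optimal deterministic plan never
stops at $t=0$.

Our strategy plays the optimal plan over and over. Its memory mode is $(t,\vec y)$
with $t<N$, and it is reset to $(0,\vec0)$ on arrival at a position where the plan
stops. Call the play between two resets a \emph{round}. Every round is safe, so the
energy never becomes negative.

Let $A_j$ be the score of the reward collected in round $j$. We have $|A_j|\le NR$,
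and the expectation of $A_j$ given the earlier rounds is at least $\gamma$. By
\cref{fact:mart}, $\liminf_j(A_1+\dots+A_j)/j\ge\gamma$ almost surely. At time $t$,
some number $j\ge\lfloor t/N\rfloor$ of rounds are complete, and
$Y_i(t)\ge A_1+\dots+A_j-NR$ for all $i\ge2$. Hence
$\liminf_tY_i(t)/t\ge\gamma/N>0$ almost surely.
\end{proof}

\begin{proof}[Proof of \cref{thm:main}(Item 1)]
Under $\sigma_s$, the variables $\score(\vec Y(t))/t$ are bounded and their
$\liminf$ is almost surely positive. By Fatou's lemma,
\begin{equation}\label{eq:fatou}
  \liminf_{t\to\infty}\ \Ex\score(\vec Y(t))/t>0 .
\end{equation}
So for large $N$, stopping $\sigma_s$ after $N$ moves is a good $N$-plan, for each
of the finitely many states $s$. Now apply \cref{lem:restart}.
\end{proof}

\section{Proof of Item 2}\label{sec:exp}

By \cref{lem:restart}, we only need good $N$-plans for an exponential $N$. We
assemble them from the short plans in the next lemma, of which $\Gain_s$ need not
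be safe. Call a transition $e$ \emph{negative}, \emph{neutral} or \emph{positive}
according to the sign of $r_1(e)$. Since $\mdp$ is normal, no transition out of a
random state is negative.

\begin{lemma}\label{lem:blocks}
There are $L\in\N$ and $\eps\in(0,1]$, with $L$ and $1/\eps$ exponential, such that
the following holds for every state $s$.
\begin{enumerate}
\item There is an $L$-plan $\Gain_s$ from $s$ with $\Ex Y_1\ge0$ and
  $\Ex Y_i\ge\eps$ for all $i\ge2$.
\item If $\Gain_s$ can use a negative transition, then there is an $L$-plan
  $\Bailout_s$ from $s$ that uses no negative transition and has $\Ex Y_1\ge\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{A long plan.}
Let $\pi$ be the safe plan that draws $T$ uniformly from $\{0,\dots,H\}$ and
follows $\sigma_s$ for $T$ moves. By \eqref{eq:fatou}, we can fix $H$ so large that
$\pi$ has $\Ex Y_i>0$ for all $i\ge2$. Let $U$ be the set of states that $\pi$ can
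visit. The random stopping time ensures that $\pi$ can stop in each of them.
Moreover, one of two cases holds.
\begin{description}
\item[(a)] $\pi$ uses only neutral transitions.
\item[(b)] $\pi$ has $\Ex Y_1>0$, and some path from $s$ consists of zero or more
  neutral transitions followed by a positive one.
\end{description}
Indeed, the first non-neutral transition of a play must be positive, because $\pi$
is safe. If there can be one, then $\pi$ can stop right after it, while $Y_1\ge0$
always holds.

\emph{A small flow.}
Let $x_e$ be the expected number of times that $\pi$ uses the transition $e$, let
$z_q$ be the probability that it stops in $q$, and let $c=1$. Write $\inflow(q)$
and $\outflow(q)$ for the sums of the $x_e$ over the transitions entering and
leaving $q$. Then
\begin{align}
  c\cdot\mathbf 1_s(q)+\inflow(q)&=z_q+\outflow(q)
     &&\text{for } q\in S,\label{eq:flow}\\
  x_{(q,q')}&=P(q)(q')\cdot\outflow(q)
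     &&\text{for } (q,q')\in E,\ q\in S_\bigcirc,\label{eq:random}
\end{align}
where $\mathbf 1_s$ is the indicator vector of $s$. The expected reward of $\pi$ in
dimension $i$ is $g_i=\sum_ex_e\,r_i(e)$.

Now regard $c,x_e,z_q$ as unknowns and the $g_i$ as linear forms in them. All these
quantities are non-negative for $\pi$. Extend the homogeneous equations
\eqref{eq:flow} and \eqref{eq:random} by one constraint for each quantity: it must
be $0$ if it is $0$ for $\pi$, and at least $1$ otherwise. A large multiple of the
values for $\pi$ solves this system. The size of the system is polynomial in
$|\mdp|$, \emph{whatever the value of $H$}. By \cref{fact:lp}, it has a solution in
which the sum of all unknowns is at most an exponential integer $C\ge n$, which we
take to be the same for all $s$. From now on $c,x_e,z_q,g_i$ refer to this solution.

\emph{The plan $\Gain_s$.}
For $q\in U$ put $v_q=z_q+\outflow(q)$, so that $1\le z_q\le v_q\le C$. Consider
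the plan from $s$ that, in state $q$, stops with probability $z_q/v_q\ge1/C$ and
moves to $q'$ with probability $Q(q,q')=x_{(q,q')}/v_q$. By \eqref{eq:random}, it
respects $P$. It uses only transitions that $\pi$ can use, so it stays in $U$.

On $U$, equation \eqref{eq:flow} reads $v=c\mathbf 1_s+vQ$. The row sums of $Q$ are
at most $1-1/C$, so $v=c\sum_{t\ge0}\mathbf 1_sQ^t$. Thus the plan visits $q$ on
average $v_q/c$ times, uses $e$ on average $x_e/c$ times, and has expected reward
$g_i/c$ in dimension $i$. This is at least $1/C$ for $i\ge2$, and in case (b) also
for $i=1$.

Let $\Gain_s$ be this plan, cut off after $L=2RC^3$ moves. The cut changes each
expected reward by at most
\[
  R\sum_{t\ge L}(1-1/C)^t\ \le\ RC\exp(-L/C)\ \le\ \frac{RC^2}{L}\ =\ \frac1{2C}.
\]
So $\Gain_s$ has $\Ex Y_i\ge1/(2C)$ for $i\ge2$. It has $Y_1=0$ in case (a), and
$\Ex Y_1\ge1/(2C)$ in case (b).

\emph{The plan $\Bailout_s$.}
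If $\Gain_s$ can use a negative transition, then (b) holds. A shortest path as in
(b) has at most $n\le L$ transitions. The plan $\Bailout_s$ follows this path, and
stops at its end or right after a random transition deviates from it. Random
transitions are not negative, so the plan uses no negative transition. It gains at
least one unit of energy with probability at least $p^n$, where $p$ is the least
probability in $P$ (or $1$ if there are no random states). The lemma follows with
$\eps=\min\{1/(2C),\,p^n\}$.
\end{proof}

The next lemma turns the guarantees in expectation into a safe plan with positive
expected score. A single martingale bound takes care of both.

\begin{lemma}\label{lem:good}
There is an exponential $N$ such that every state has a good $N$-plan.
\end{lemma}
\begin{proof}
Let $D=LR$. We play $K$ \emph{blocks} and then stop, where $K$ is chosen below.
A block that begins in state $q$ plays $\Bailout_q$ if the energy is below $D$ and
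$\Gain_q$ can use a negative transition. Otherwise it plays $\Gain_q$. Within a
block, no reward sum changes by more than $D$. Hence this is a safe $KL$-plan.

Let $\vec\xi_j$ be the reward of block $j$, and $\vec\mu_j$ its expectation given
everything before that block. Put
\[
  \Delta=\max_{j\le K}\Bigl\|\sum_{l\le j}(\vec\xi_l-\vec\mu_l)\Bigr\|_\infty .
\]
Applying \cref{fact:mart} in each dimension gives $\Ex\Delta\le2dD\sqrt K$.

Let $J$ be the number of $\Bailout$ blocks. The first coordinate of $\vec\mu_j$ is
non-negative for every block, and at least $\eps$ for a $\Bailout$ block. So the
energy right after the last $\Bailout$ block is at least $\eps J-\Delta$. It is
also less than $2D$, because that block began with energy below $D$. Therefore
\[
  J\le(2D+\Delta)/\eps ,
\]
which also holds if $J=0$. Each other coordinate of $\vec\mu_j$ is at least $\eps$
for a $\Gain$ block and at least $-D$ for a $\Bailout$ block. Since
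$\eps\le1\le D$, every play satisfies
\[
  \score(\vec Y)\ \ge\ \eps(K-J)-DJ-\Delta
  \ \ge\ \eps K-2DJ-\Delta
  \ \ge\ \eps K-\frac{4D^2+3D\Delta}{\eps}.
\]
Taking expectations, $\Ex\score(\vec Y)\ge\eps K-10dD^2\sqrt K/\eps$. This is
positive for $K=\lceil11dD^2/\eps^2\rceil^2$, and $N=KL$ is then exponential.
\end{proof}

\begin{proof}[Proof of \cref{thm:main}(Item 2)]
Take $N$ from \cref{lem:good}. Then \cref{lem:restart} gives a deterministic
winning strategy with at most $N(2NR+1)^d$ memory modes, and this number is
exponential.
\end{proof}

\section{The Lower Bound (Proof of Item 3)}\label{sec:lower}

In the following MDP, chance converts a large amount of payoff into energy. The
controller must convert nearly all of it back, and has to count in order to do so
safely.

\begin{definition}\label{def:lower}
For rational $0<\delta<1$, the MDP $\mdp_\delta$ has a random state $a$, a
controlled state $b$, and four transitions:
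\[
\begin{array}{c|cccc}
  \text{transition}  & a\to a   & a\to b & b\to b  & b\to a\\ \hline
  \text{probability} & 1-\delta & \delta &         &       \\
  \text{reward}      & (+1,-1)  & (0,0)  & (-1,+1) & (0,+1)
\end{array}
\]
\end{definition}

\begin{lemma}\label{lem:lower}
In $\mdp_\delta$, the objective $\obj(0)$ can be won from $a$. For every $k$, a
randomized strategy with $m$ memory modes that wins $\obj(k)$ from $a$ has
$m\ge1/\delta-1$.
\end{lemma}
\begin{proof}
Divide a run into rounds, each ending with $b\to a$. Let $G_j$ be the number of
loops at $a$ in round $j$. As long as the rounds end, the $G_j$ are independent and
geometrically distributed with mean $1/\delta-1$, whatever the strategy.

To win, loop at $b$ until the energy is $0$ and then return to $a$. Round $j$ has
$2G_j+2$ moves and increases $Y_2$ by exactly $1$. During the round, $Y_2$ stays
within $G_j+1$ of its value at the start. By the strong law of large numbers,
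almost surely the first $j$ rounds take $(2/\delta+o(1))j$ moves and $G_j/j\to0$.
So the mean payoff is $\delta/2>0$.

Now let a strategy with $m$ modes win $\obj(k)$. Suppose that it can take the loop
at $b$ $m$ times in a row. Two of the $m+1$ modes seen along the way coincide. The
segment between them can then be repeated any finite number of times, which
exhausts the energy with positive probability. So the strategy loops at most $m-1$
times in a row, and round $j$ increases $Y_2$ by at most $m-G_j$. If
$m<1/\delta-1$, then by the strong law the values of $Y_2$ at the ends of the
rounds tend to $-\infty$ almost surely. This contradicts $\obj(k)$.
\end{proof}

\begin{proof}[Proof of \cref{thm:main}(Item 3)]
For $\delta=2^{-\ell}$ we have $d=2$, $R=1$ and $|P|=\Theta(\ell)$. By
\cref{lem:lower}, at least $2^\ell-1$ modes are needed. To have exactly five
states, add three unreachable controlled states with loops of reward $\vec0$.
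\end{proof}

\section{Computational Complexity}\label{sec:complexity}

The construction is effective once the minimal energies $w$ of \cref{lem:normal}
are known. The table $V$ in \cref{lem:restart} has exponentially many entries, each
with exponentially many bits, so it yields the strategy in exponential time. The
function $w$ can be found with the pseudo-polynomial decision procedure of
\cite{DM24}, by testing the energies $0,\dots,(n-1)R$. That procedure is a separate
result. We have not reproved it, and our proof of \cref{thm:main} does not use it.

\end{document}
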